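\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\begin{document}
\parskip 6pt
\def\pf{\noindent {\it Proof.} }
\def\qed{\hfill \rule{4pt}{7pt}}

\begin{center}
{\Large\bf On enumerating $(2+2)$-free posets\\[1mm] with a given number of interval lengths}
\vskip 6mm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract.} For every fixed $k$, we identify the growth rate of the number of unlabeled $(2+2)$-free posets, and of interval graphs, that need exactly $k$ interval lengths. It is the growth constant of heaps of directed edges of $\mathbb{Z}^k$. A prescribed set of $k$ lengths attains this rate if and only if it is linearly independent over $\mathbb{Q}$. The proofs rest on a bijection that extends the Catalan enumeration of semiorders to every finite set of lengths.

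\section{Introduction}

A {\em representation} of a finite poset assigns to each element a closed interval of positive length, so that $a<b$ exactly when the interval of $a$ lies strictly to the left of that of $b$. Fishburn showed that the posets having a representation are the $(2+2)$-free posets, see \cite{Fish}. Their incomparability graphs are the {\em interval graphs}. The {\em interval count} of such a poset or graph is the least number of different lengths needed to represent it.

Bousquet-M\'elou et al.\ \cite{BCDK} proved that unlabeled $(2+2)$-free posets have the generating function $\sum_{n\geq 0}\prod_{i=1}^n(1-(1-t)^i)$. Kitaev and Remmel \cite{KR} and Yan \cite{Yan} refined this formula by the number of minimal elements. Its coefficients grow factorially \cite{Zag}. In contrast, the posets of interval count one, called semiorders, are counted by the Catalan numbers \cite{WF}.

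The interval count was introduced by Graham to interpolate between these two classes. Little of the theory of semiorders survives when a second length is allowed. For example, the graphs of interval count at most two have infinitely many minimal forbidden interval subgraphs and are not closed under disjoint union, see \cite{Fish,KOS}. An encoding of Klav\'{\i}k, Otachi and \v{S}ejnoha \cite{KOS} bounds the number of $n$-vertex graphs of interval count at most $k$ by $(2k)^{2n}$. To our knowledge, the growth rate has not been identified for any $k\geq 2$.

More is known when the elements are labeled and the length of each one is prescribed. Stanley \cite{Stan} interpreted these posets as the regions of a hyperplane arrangement and counted them for $n$ generic lengths. Bernardi \cite{Ber} used a one-dimensional gas model to count the regions of all integral deformations of the braid arrangement, which covers integer lengths. These are the closest predecessors of Theorem \ref{gf} below. In the problem of interval count, however, neither the lengths nor their assignment to the elements is given.

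To state our results, we need the heaps of pieces of Cartier and Foata \cite{CF} and Viennot \cite{Vie}. Let $S=\{s_1,\ldots,s_k\}$ be a set of $k$ positive real numbers. A {\em piece} is an interval $[x,x+s]$ with $x\in\mathbb{R}$ and $s\in S$. Two pieces {\em touch} if the right endpoint of one is the left endpoint of the other. They are {\em concurrent} if they touch or are equal. Thus distinct pieces that overlap in more than a point are not concurrent.

A {\em heap} is a finite word of pieces, taken up to interchanges of adjacent letters that are not concurrent. Its {\em elements} are the occurrences of letters. An element is {\em below} every later element concurrent with it, and we extend this relation by transitivity. Heaps are multiplied by concatenation. A {\em pyramid} is a heap with a unique minimal element, called its {\em base}. A heap is {\em grounded} if all its pieces lie in $[0,\infty)$ and all its minimal elements have left endpoint $0$.

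Let $a_n(S)$ be the number of pyramids with $n$ elements, up to translation, and put
$$
\mu(S)=\limsup_{n\to\infty}a_n(S)^{1/n}.
$$
Call $S$ {\em independent} if it is linearly independent over $\mathbb{Q}$. In this case $S$ generates a copy of $\mathbb{Z}^k$. The pieces with endpoints in this group become the directed edges $v\to v+e_i$, and two edges touch when the head of one is the tail of the other. Hence $a_n(S)$ and $\mu(S)$ depend only on $k$, and we denote them by $a_{n,k}$ and $\mu_k$.

\begin{example}
For $S=\{1\}$, the pyramids with two elements are, up to translation,
$$
[0,1][0,1],\qquad [0,1][1,2],\qquad [0,1][-1,0].
$$
In general, $a_{1,k}=k$ and $a_{2,k}=k(2k+1)$.
\end{example}

Denote by $p_{n,k}$ (resp.\ $g_{n,k}$) the number of unlabeled $(2+2)$-free posets (resp.\ interval graphs) on $n$ elements with interval count exactly $k$. Denote by $p_n(S)$ (resp.\ $g_n(S)$) the number of unlabeled posets (resp.\ graphs) on $n$ elements that can be represented with all lengths in $S$.

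\begin{theorem}\label{main}
For every $k\geq 1$, we have
$$
\lim_{n\to\infty}p_{n,k}^{1/n}=\lim_{n\to\infty}g_{n,k}^{1/n}=\mu_k .
$$
Moreover, $4=\mu_1<\mu_2<\mu_3<\cdots$.
\end{theorem}

\begin{theorem}\label{arith}
For every set $S$ of $k$ positive real numbers, we have
$$
\lim_{n\to\infty}p_n(S)^{1/n}=\lim_{n\to\infty}g_n(S)^{1/n}=\mu(S)\leq\mu_k .
$$
The equality $\mu(S)=\mu_k$ holds if and only if $S$ is independent.
\end{theorem}

So the growth rate for two lengths has the same value at every irrational ratio and is strictly smaller at every rational ratio. For $k\geq 2$, a fixed set of $k$ integer lengths represents only an exponentially small proportion of the posets of interval count $k$. We do not obtain a closed form for $\mu_k$ when $k\geq 2$, nor the subexponential factor in $p_{n,k}$. For two lengths we find $8.11<\mu_2<9.09$.

Both theorems come from an exact enumeration. An {\em $S$-poset} is a poset $P$ together with numbers $\lambda_a\in S$, $a\in P$, such that $P$ has a representation in which each $a$ has length $\lambda_a$. Let $f_n(S)$ be the number of $S$-posets on $n$ elements, up to isomorphisms preserving lengths.

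\begin{theorem}\label{gf}
There is a size preserving bijection $\Phi$ from grounded heaps to unlabeled $S$-posets. Furthermore,
\begin{equation}\label{F}
F_S(t):=\sum_{n\geq 0}f_n(S)t^n=\exp\Big(\sum_{n\geq 1}a_n(S)\frac{t^n}{n}\Big).
\end{equation}
\end{theorem}

Section 2 is devoted to the bijection and to Formula (\ref{F}). In Section 3 we forget the assigned lengths, compare different sets $S$, and deduce Theorems \ref{main} and \ref{arith}.

\section{A bijection between heaps and $S$-posets}

The heap of an $S$-poset will be obtained by pushing all intervals as far to the left as possible and recording which intervals block which. This idea goes back to the minimal representations of semiorders of Pirlot \cite{Pir}. For the description of representations by weighted digraphs, see Isaak \cite{Isa}.

Let $P$ be an $S$-poset. For each ordered pair $(a,b)$ of distinct elements, consider the inequality
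\begin{equation}\label{system}
x_b\geq x_a+\lambda_a \quad\mbox{if } a<b,
\qquad\quad
x_a\geq x_b-\lambda_a \quad\mbox{if } a\not<b .
\end{equation}
We regard an inequality $x_v\geq x_u+c$ as an {\em arc} $u\to v$ of {\em weight} $c$. Let $Q(P)$ be the set of nonnegative solutions of (\ref{system}). An arc is {\em tight} at $x\in Q(P)$ if its inequality is an equality.

\begin{lemma}\label{least}
Let $P$ be an $S$-poset.
\begin{itemize}
\item[(1)] The system (\ref{system}) has a solution in which all inequalities are strict. Consequently, every directed cycle of arcs has negative weight, and $P$ remains representable after any sufficiently small change of its lengths.
\item[(2)] The set $Q(P)$ has a coordinatewise least element. A point $x\in Q(P)$ is this element if and only if every element of $P$ can be reached along tight arcs from some $a$ with $x_a=0$.
\end{itemize}
\end{lemma}

\pf Take the left endpoints of a representation and multiply them by a number $\theta<1$ close to $1$. This gives a strict solution. Summing the strict inequalities along a cycle shows that its weight is negative. A strict solution stays strict when the lengths are changed slightly, and then the intervals $[x_a,x_a+\lambda_a]$ still represent $P$. This proves (1).

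By translating a solution, we see that $Q(P)$ is not empty. Each inequality in (\ref{system}) is preserved by coordinatewise infima, so $Q(P)$ has a least element. Suppose that some elements cannot be reached as described. Then their coordinates can all be decreased by the same small amount, so $x$ is not least. Conversely, suppose that all elements can be reached, and let $x'\in Q(P)$. Induction along paths of tight arcs gives $x'\geq x$. \qed

We will use two formulas of Viennot \cite{Vie}. For a finite set $U$ of pieces, let
$$
Z_U=\sum_I(-t)^{|I|},
$$
where $I$ ranges over the subsets of $U$ in which no two pieces touch. For $B\subseteq U$, the heaps with all pieces in $U$ and all minimal pieces in $B$ have the generating function
\begin{equation}\label{V1}
Z_{U\setminus B}/Z_U .
\end{equation}
Moreover, summing over all pyramids $H$ with pieces in $U$, we have
\begin{equation}\label{V2}
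\sum_H \frac{t^{|H|}}{|H|}=-\log Z_U .
\end{equation}

\noindent{\it Proof of Theorem \ref{gf}.} Let $H$ be a grounded heap, and write $[x_a,x_a+\lambda_a]$ for the piece of an element $a$. We define $\Phi(H)$ on the elements of $H$ by keeping the lengths $\lambda_a$ and declaring $a<b$ in the following two cases:
\begin{itemize}
\item $x_a+\lambda_a<x_b$;
\item $x_a+\lambda_a=x_b$, and $a$ is below $b$.
\end{itemize}
Write $H$ as a word and move its $i$th letter to the right by $i\varepsilon$. For small $\varepsilon>0$ this gives a representation of $\Phi(H)$. Hence $\Phi(H)$ is an $S$-poset.

We first show that $\Phi$ is surjective. Given an $S$-poset $P$, let $x$ be the least element of $Q(P)$, and give each $a$ the piece $[x_a,x_a+\lambda_a]$. The tight arcs join exactly the pairs whose pieces touch. If $x_a+\lambda_a=x_b$, then the tight arc is $a\to b$ when $a<b$, and $b\to a$ otherwise.

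A cycle of tight arcs would have weight zero. So by Lemma \ref{least}(1) we can list the elements in an order in which all tight arcs go forward. Let $H$ be the heap of the resulting word. By Lemma \ref{least}(2), every element with $x_a>0$ is entered by a tight arc, and hence is not minimal in $H$. Thus $H$ is grounded, and (\ref{system}) gives $\Phi(H)=P$.

For injectivity, let $H$ be grounded and let $P=\Phi(H)$. The left endpoints in $H$ form a point $x\in Q(P)$. Its tight arcs are the arcs $u\to v$ for which $u$ touches $v$ and is below $v$. Suppose that $x_v>0$. The lowest copy of the piece of $v$ is not minimal, so it lies above some element touching it. This element gives a tight arc into $v$. Following tight arcs backwards, we must therefore arrive at an element with left endpoint $0$. By Lemma \ref{least}(2), the point $x$ is the least element of $Q(P)$.

Hence $P$ determines the pieces of $H$ with their multiplicities. It also determines the subword formed by the copies of any two touching pieces. These data determine $H$. Indeed, if two words have the same data, then the first letter of one can be commuted to the front of the other, and we conclude by induction.

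It remains to prove (\ref{F}). Fix $N$. Let $U$ consist of the pieces whose left endpoint is nonnegative and is a sum of at most $N$ terms $\pm s_i$. Let $B$ consist of the $k$ pieces starting at $0$. Every grounded heap with at most $N$ elements has its pieces in $U$. By (\ref{V1}),
\begin{equation}\label{ratio}
F_S(t)\equiv Z_{U\setminus B}/Z_U \pmod{t^{N+1}} .
\end{equation}
By (\ref{V2}), the logarithm of the right-hand side is the sum of $t^{|H|}/|H|$ over the pyramids in $U$ that use a piece of $B$. A pyramid with at most $N$ elements has exactly one translate of this kind, namely the one whose leftmost point is $0$. Since $N$ is arbitrary, Formula (\ref{F}) follows. \qed

In particular, $a_n(S)\leq nf_n(S)$, and $F_S$ has radius of convergence $1/\mu(S)$. For $k=1$ the series $F_S$ counts semiorders, so $\mu_1=4$.

\begin{example}
Let $S=\{1,\sqrt2\}$. Let $P$ be the disjoint union of a chain $a<b<c$ with lengths $1$ and an element $d$ with length $\sqrt2$. Then
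$$
\Phi^{-1}(P)=[0,1]\,[1,2]\,[2,3]\,[2-\sqrt2,2].
$$
The pieces of $c$ and $d$ touch at $2$. Since $c$ is below $d$, these two elements are incomparable in $P$.
\end{example}

The next lemma shows that $\mu(S)$ is finite. Its proof is an induction of the kind used for the Lov\'asz local lemma, see Shearer \cite{She} and Scott and Sokal \cite{SS}.

\begin{lemma}\label{finite}
Let $0<y<1$, and suppose that $\tau=(1-y)(1+y-y^{1-k})$ is positive, as it is for $y$ close to $1$. Then $\mu(S)\leq 1/\tau$.
\end{lemma}

\pf Let $0\leq t\leq\tau$. We prove two statements by induction on $|U|$.
\begin{itemize}
\item[(i)] $Z_U>0$.
\item[(ii)] If $v\in U$ has an endpoint at which no piece of $U$ touches it, then $Z_U\geq yZ_{U\setminus\{v\}}$.
\end{itemize}
For nonempty $U$, statement (i) follows by applying (ii) to a piece with the smallest left endpoint.

For (ii), let $q$ be the other endpoint of $v$, and let $W=U\setminus\{v\}$. Among the pieces of $W$ with endpoint $q$, let $X$ be the set of those on the same side of $q$ as $v$, and let $Y$ be the set of the others. Then $|X|\leq k-1$ and $|Y|\leq k$. Put $Z=Z_{W\setminus(X\cup Y)}$. Every piece of $Y$ touches every piece of $X\cup\{v\}$, so
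$$
Z_U=Z_W-tZ_{W\setminus Y},\qquad Z_W=Z_{W\setminus Y}+Z_{W\setminus X}-Z .
$$
Repeated use of (ii) for smaller sets gives $Z_{W\setminus Y}\geq y^{k-1}Z$ and $Z_{W\setminus X}\geq y^kZ$. Therefore
$$
Z_W\geq Z_{W\setminus Y}-(1-y^k)Z\geq(1+y-y^{1-k})Z_{W\setminus Y}.
$$
Thus $tZ_{W\setminus Y}\leq(1-y)Z_W$, which proves (ii).

The rational function in (\ref{ratio}) has nonnegative coefficients, and by (i) it has no pole in $[0,\tau]$. By Pringsheim's theorem its series converges at $\tau$, and by (ii) the sum is at most $y^{-k}$. Letting $N\to\infty$, we obtain $F_S(\tau)\leq y^{-k}$. \qed

\begin{example}\label{two}
Let $S=\{1,2\}$. Write $Z_N$ for $Z_U$ when $U$ consists of the pieces with left endpoint in $\{0,\ldots,N-1\}$. Considering the pieces that start at $0$ and $1$, we find
$$
Z_N=Z_{N-1}-tZ_{N-2}-t(1-2t)Z_{N-3}+t^2(1-t)Z_{N-4}.
$$
Since $Z_{N-1}/Z_N$ tends to $F=F_S(t)$ coefficientwise,
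$$
F=1+tF^2+t(1-2t)F^3-t^2(1-t)F^4 ,
$$
and $F=1+2t+7t^2+32t^3+170t^4+\cdots$. With $u=tF$ and $R=1-u(1-u)^2$, the equation becomes $t=\frac u2\big(R+\sqrt{R^2-4u(1-u)}\,\big)$. The radius of convergence is the first local maximum of this function, which is $0.1231\ldots$. Hence $\mu(\{1,2\})=8.11\ldots$. Theorem \ref{arith} and Lemma \ref{finite} with $y=2^{-1/3}$ then give
$$
8.11<\mu_2\leq(2-3\cdot 2^{-2/3})^{-1}<9.09 .
$$
\end{example}

\section{Proof of Theorems \ref{main} and \ref{arith}}

A poset may admit exponentially many assignments of lengths. We first show that forgetting the assignment nevertheless preserves the growth rate. For this we need many heaps inside a bounded part of the line. Put $M=\max S$.

\begin{lemma}\label{product}
For $m,j\geq 1$, there are at least $(a_m(S)/(em))^j$ pyramids with $jm$ elements whose base starts at $0$ and whose pieces lie in $[-mM,mM]$. Consequently,
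\begin{equation}\label{am}
a_m(S)\leq em\,\mu(S)^m .
\end{equation}
\end{lemma}

\pf Choose pyramids $H_1,\ldots,H_j$ with $m$ elements each, such that the base of $H_i$ starts at $0$ for odd $i$ and ends at $0$ for even $i$. There are $a_m(S)^j$ choices. Consecutive bases touch, so $H_1\cdots H_j$ is a pyramid of the required kind, and the $j$ bases form a chain in it.

The elements weakly above the $i$th base are exactly those of $H_i\cdots H_j$. So the factors can be recovered from the product and the set of bases. Each product therefore arises at most $\binom{jm}{j}\leq(em)^j$ times. Letting $j\to\infty$ gives (\ref{am}). \qed

\begin{theorem}\label{fixed}
For every $S$, both $p_n(S)^{1/n}$ and $g_n(S)^{1/n}$ tend to $\mu(S)$.
\end{theorem}

\pf Since $g_n(S)\leq p_n(S)\leq f_n(S)$, it suffices to bound $g_n(S)$ from below. Fix $m$ and let $q=mM$. Translate the pyramids of Lemma \ref{product} by $q$, and multiply them on the left by
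$$
[0,M]\,[M,2M]\cdots[q-M,q].
$$
We obtain distinct grounded heaps with pieces in $[0,2q]$. By Theorem \ref{gf}, they give at least $(a_m(S)/(em))^j$ distinct $S$-posets on $(j+1)m$ elements, each with a representation inside $[0,2q+1]$.

Let $\sigma=\min S$. Choose $0<\delta<\sigma$ such that distinct elements of $S$ differ by more than $2\delta$. To each of these representations add the intervals
$$
J_i=[i\delta,i\delta+\sigma],\qquad i\in\mathbb{Z},\quad -\sigma\leq i\delta\leq 2q+1 .
$$
Their number $r$ does not depend on $j$.

An original interval $[x,x+\lambda]$ meets $J_i$ if and only if $x-\sigma\leq i\delta\leq x+\lambda$. The least and the greatest such $i$ confine each of $x$ and $x+\lambda$ to an interval of length $\delta$, and so they determine $\lambda$. If two original intervals are disjoint, their left endpoints differ by more than $\delta$. Hence their least indices tell which of them lies on the left. Thus the intersection graph, with the $r$ added vertices named, determines the $S$-poset.

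Adding isolated vertices shows that $g_n(S)$ is nondecreasing in $n$. For large $n$ we therefore have
$$
g_n(S)\geq n^{-r}\Big(\frac{a_m(S)}{em}\Big)^{\lfloor(n-r)/m\rfloor-1}.
$$
It follows that $\liminf_n g_n(S)^{1/n}\geq(a_m(S)/(em))^{1/m}$. The upper limit of the right-hand side as $m\to\infty$ is $\mu(S)$. \qed

Next we allow the set of lengths to depend on the poset.

\begin{lemma}\label{union}
At most $(n^2+1)^k a_{n+1,k}$ unlabeled $(2+2)$-free posets on $n$ elements have interval count at most $k$.
\end{lemma}

\pf By Lemma \ref{least}(1), such a poset $P$ can be represented with lengths in some independent set $S=\{s_1,\ldots,s_k\}$. So $P$ is the underlying poset of $\Phi(H)$ for a grounded heap $H$. We view $H$ as a heap of directed edges of $\mathbb{Z}^k$. All its minimal elements leave the origin. Multiplying on the left by the edge $-e_1\to 0$ turns it into a pyramid. Hence there are at most $a_{n+1,k}$ possibilities for this heap of edges.

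Once the heap of edges is fixed, each number $x_b-x_a-\lambda_a$ in the definition of $\Phi$ is a fixed integer linear form in $s_1,\ldots,s_k$. The signs of these forms determine $P$. A nonzero form does not vanish at an independent $S$. Finally, $n^2$ hyperplanes divide $\mathbb{R}^k$ into at most $\sum_{i\leq k}\binom{n^2}{i}\leq(n^2+1)^k$ regions. \qed

Both strict inequalities in our theorems will follow from the next lemma. It is in the spirit of the pattern theorems of Kesten \cite{Kes} and Madras \cite{Mad}. A {\em pattern} is a sequence $w=(w_1,\ldots,w_L)$ of $L\geq 1$ pieces in which consecutive pieces touch. An {\em occurrence} of $w$ in a heap is a sequence of elements $c_1,\ldots,c_L$ whose pieces form a translate of $w$, and in which each $c_{i+1}$ covers $c_i$ in the order of the heap.

\begin{lemma}\label{pattern}
Let $b_n$ be the number of pyramids with $n$ elements, up to translation, that have no occurrence of $w$. Then $\limsup_n b_n^{1/n}<\mu(S)$.
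\end{lemma}

\pf Take such a pyramid $H$ and write it as a word. Some $s\in S$ is the length of at least $n/k$ of its elements. Choose $j$ of these elements. Immediately after each chosen letter, insert the translate of the word $w_1\cdots w_L$ whose first piece starts at the right endpoint of that letter. The result is a pyramid $H'$ with $n+jL$ elements, and each inserted block is an occurrence of $w$.

We claim that $H'$ has at most $L^2j$ occurrences. An occurrence made only of old elements would be an occurrence in $H$. So every occurrence contains one of the $jL$ inserted elements. The copies of a piece form a chain, so at most one of them covers a given element and at most one is covered by it. Hence an occurrence is determined by any one of its elements together with the position of that element. This proves the claim.

Suppose that we know $H'$, the length $s$, and which occurrences were inserted. Deleting these occurrences recovers $H$. The chosen element belonging to an inserted occurrence $c_1,\ldots,c_L$ is the highest element below $c_1$ that has length $s$ and ends where $c_1$ starts. Therefore
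$$
\binom{\lceil n/k\rceil}{j}\,b_n\leq k\,2^{L^2j}\,a_{n+jL}(S).
$$

Write $\mu=\mu(S)$, so that $1\leq\mu<\infty$. Define $\varepsilon$ by $2^{L^2}\mu^Lk\varepsilon=1/2$, and take $j=\lfloor\varepsilon n\rfloor$. The binomial coefficient is at least $(k\varepsilon)^{-j}$. By (\ref{am}), we get
$$
b_n\leq ek(n+jL)\,\mu^n\,2^{-j},
$$
and so $\limsup_n b_n^{1/n}\leq 2^{-\varepsilon}\mu$. \qed

\begin{theorem}\label{strict}
We have $\mu_k<\mu_{k+1}$ for all $k\geq 1$. If $S$ has $k$ elements and is not independent, then $\mu(S)<\mu_k$.
\end{theorem}

\pf For the first statement, apply Lemma \ref{pattern} to an independent set of $k+1$ lengths and to the pattern consisting of one piece of the last length.

For the second, choose a nonzero $z\in\mathbb{Z}^k$ with $\sum_i z_is_i=0$. In $\mathbb{Z}^k$, any two edges with a common endpoint either touch each other or touch a common third edge. So there is a pattern $w=(w_1,\ldots,w_L)$ of edges in which $w_1$ has tail $0$ and $w_L$ has head $z$. Let $b_n$ count, up to translation, the pyramids of edges of $\mathbb{Z}^k$ with $n$ elements and no occurrence of $w$. Put $b_0=1$.

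Fix $n$. Choose an independent set $S'=\{s'_1,\ldots,s'_k\}$ with $\sum_i z_is'_i<0$. By Lemma \ref{least}(1), we may take it so close to $S$ that every $S$-poset $P$ on $n$ elements becomes an $S'$-poset when each $s_i$ is replaced by $s'_i$. Let $H$ be the grounded heap of this $S'$-poset. The map $P\mapsto H$ is injective.

We claim that $H$ has no occurrence of $w$. Suppose that $c_1,\ldots,c_L$ is one. By the proof of Theorem \ref{gf}, there are tight arcs
$$
c_1\to c_2\to\cdots\to c_L .
$$
The right endpoint of $c_L$ minus the left endpoint of $c_1$ equals $\sum_i z_is'_i<0$. Hence $c_L<c_1$ in $P$, and there is an arc $c_L\to c_1$ whose weight is the length of $c_L$. These arcs form a directed cycle of weight $\sum_i z_is'_i$.

Each arc has a weight of the form $\pm s'_i$, and $S'$ is independent. Thus the same cycle has weight $\sum_i z_is_i=0$ when the original lengths are used. This contradicts Lemma \ref{least}(1) and proves the claim.

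The heap $H$ has at most $k$ minimal elements. The elements weakly above one of them form a pyramid which is a right factor of $H$. Removing it and repeating, we write $H$ as a product of at most $k$ pyramids whose bases start at $0$. A covering relation in a factor is also one in $H$, so no factor has an occurrence of $w$. Hence
$$
f_n(S)\leq\sum_{n_1+\cdots+n_k=n}b_{n_1}\cdots b_{n_k}.
$$
The numbers $b_m$ do not depend on $S'$, and this inequality holds for every $n$. By Lemma \ref{pattern}, the series $\sum_m b_mt^m$ converges at some $t>1/\mu_k$. Then so does $F_S$, which gives $\mu(S)<\mu_k$. \qed

Theorem \ref{arith} now follows from Theorems \ref{fixed} and \ref{strict}.

To deduce Theorem \ref{main}, let $S$ be an independent set of $k$ lengths. By Lemma \ref{union} and (\ref{am}),
$$
g_n(S)\leq\sum_{i\leq k}g_{n,i}\leq\sum_{i\leq k}p_{n,i}\leq e(n+1)(n^2+1)^k\mu_k^{\,n+1}.
$$
By Theorem \ref{fixed}, both sums are $\mu_k^{\,n+o(n)}$. For $k\geq 2$, Theorem \ref{strict} gives $\mu_{k-1}<\mu_k$, so the terms with $i<k$ form an exponentially small part of each sum. This completes the proof of Theorem \ref{main}.

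\end{document}
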